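\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal order of Calabi's estimate]{The optimal order of Calabi's estimate,\\ with and without a symplectic Hessian}
\author{Claude}
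\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the best constant in Calabi's third-order estimate for $\det\Hess(u)=1$ grows with the dimension. On domains in $\R^n$ it is of order exactly $n^{3/2}$. If $n=2m$ and $\Hess(u)$ is symplectic, it is of order exactly $m$. In that case we improve Santiago Arellano's constant $3m$ to $4\pi m/(3\sqrt3)$, which is sharp for $m=1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove

\begin{theorem}\label{thm:main}
Let $u$ be smooth on an open set $U\subset\R^n$, $n\geq2$, with $g=\Hess(u)$ positive definite and of determinant $1$. Let $R\geq 0$ be the scalar curvature of the metric $g$, and put $\delta(x)=\dist_{g|_x}(x,\partial U)$.
\begin{itemize}
\item[\textup{(a)}] There is a universal constant $C$ such that
\[\sqrt{R(x)}\leq \frac{Cn^{3/2}}{\delta(x)}\quad\text{for all }x\in U.\]
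In no dimension can $Cn^{3/2}$ be replaced by a number smaller than $n^{3/2}/8$.
\item[\textup{(b)}] If $n=2m$ and $\Hess(u)\in{\rm Sp}(2m,\R)$ everywhere, then
\[\sqrt{R(x)}\leq \frac{4\pi}{3\sqrt3}\,\frac{m}{\delta(x)}\quad\text{for all }x\in U.\]
The constant $4\pi m/(3\sqrt3)$ is optimal for $m=1$, and for no $m$ can it be replaced by a number smaller than $m/8$.
\end{itemize}
\end{theorem}

Santiago Arellano \cite[Theorem 1.1]{SA} proved (b) with the constant $3m$ and showed that the best constant is at least $\sqrt m$. Part (b) settles the order of growth, and identifies $4\pi/(3\sqrt3)=2.418\ldots$ as the smallest factor that can replace his $3$. Part (a) removes the symplectic hypothesis and shows that doing so costs a factor of order exactly $\sqrt n$.

Let $M_n$ denote the best constant in (a). Nitsche's version \cite{Nit} of J\"orgens's argument \cite{Jor} gives $M_2\leq4$, and \cite{SA} gives $1\leq M_2\leq3$. Since ${\rm Sp}(2,\R)={\rm SL}(2,\R)$, we now have $M_2=4\pi/(3\sqrt3)$. Calabi \cite{Cal} bounded $M_n$ for $n\leq5$, and finiteness in all dimensions follows from Pogorelov's work \cite{Pog}. We know of no earlier result on the growth of $M_n$ beyond the lower bound in \cite{SA}. We do not compute $C$, so we claim no improvement of Calabi's numerical values for $n=3,4,5$. The exact constants for $n\geq3$ in (a) and for $m\geq2$ in (b) remain undetermined.

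The main step towards (a) is an estimate on sections.

\begin{theorem}\label{thm:section}
In the setting of Theorem \ref{thm:main}, suppose that $U$ is convex, $u(0)=0$, $Du(0)=0$, and that $\{u\leq h\}$ is compact for some $h>0$. Then $R(0)\leq Cn^2/h$ with a universal constant $C$.
\end{theorem}

Our method is to follow $\Hess(u)$ along the Brownian motion of $g$. The Hessian is a harmonic map into a nonpositively curved symmetric space, and ${\rm Ric}_g\geq0$. If there were no boundary, the local Poincar\'e inequality of Bakry-\'Emery theory \cite{BGL} would force the variance of the Hessian to grow at least linearly in time, with initial slope $8R(0)$. We localize this argument to a family of expanding sections, bound the variance at a fixed time by Vritsiou's covering estimates for convex bodies \cite{Vri}, and show that the boundary errors are summable over dyadic time scales. Two ingredients have close precedents. The last inequality of Lemma \ref{lem:spectral} generalizes the Jacobi inequality for $\log\det(I+\Hess(u))$ used by Yuan \cite{Yuan}. A Poincar\'e inequality is played against the equation for the Hessian, for a stationary measure, in the work of Chen and Klartag \cite{CK} on the thin-shell inequality.

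The upper bounds are proved in Section \ref{sec:estimates}. For (b) we combine the holomorphic representation of \cite{SA} with Hall's sharp form of Heinz's inequality \cite{Hall} and an inequality for cubic forms. Section \ref{sec:examples} contains the examples giving the lower bounds.

\section{General estimates and proof of the upper bounds}\label{sec:estimates}

\subsection{Hessian metrics and the size of sections}

By a \emph{solution} we mean a smooth function $u$ for which $H=\Hess(u)$ is positive definite with constant determinant. This class is preserved by all linear changes of coordinates, and these affect neither $R$ nor $\delta$. The letter $C$ denotes universal constants, which may change from line to line. We write $D$ for ordinary derivatives and $\nabla,\Delta$ for those of $g$. Covariant derivatives are measured with $g$, and $|\cdot|$ is the Hilbert-Schmidt norm on tensors.

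We use the following standard formulas; see \cite{Cal}. The tensor $A=\frac12D^3u$ is trace-free and gives the Christoffel symbols of $g$. Moreover,
\[
\Delta=u^{ij}\partial_i\partial_j,\quad {\rm Ric}(v,v)=|A(v)|^2,\quad R=|A|^2,\quad
\Delta H_{ij}=u^{ab}u^{cd}u_{iac}u_{jbd},
\]
where the entries $H_{ij}$ are treated as scalar functions. The components of $x$ and of $y=Du$ are harmonic, and their gradients have Gram matrices $H^{-1}$ and $H$. If $\rho=(x-p)\cdot y-u+{\rm const}$ for a fixed point $p$, then
\begin{equation}\label{eq:hess}
\nabla^2u=g-A(\nabla u),\quad \nabla\rho=x-p,\quad \nabla^2\rho=g+A(\nabla\rho),\quad \Delta u=\Delta\rho=n.
\end{equation}

The first lemma is Pogorelov's computation \cite{Pog} with an affinely invariant test function.

\begin{lemma}\label{lem:pog}
Under the assumptions of Theorem \ref{thm:section}, $g|_0(p,p)\leq8nh$ whenever $u(p)\leq h$.
\end{lemma}

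\begin{proof}
On $\{u\leq h\}$ put $s=h-u$, $\rho=h+s+(x-p)\cdot y$ and $W=|\nabla\rho|^2$. Convexity gives $\rho\geq h\geq s$. Hence $\langle\nabla s,\nabla\rho\rangle=h+s-\rho$ lies in $[-\rho,\rho]$. Consider an interior maximum point of $Q=sW/\rho^2$, and an orthonormal frame there with $e_1$ in the direction of $\nabla\rho$. By \eqref{eq:hess} and Bochner's formula,
\[\nabla\log W=2W^{-1/2}e_1+2A(e_1,e_1),\qquad \Delta W=2n+4W|A(e_1)|^2.\]
Since $A$ is trace-free, $|A(e_1)|^2\geq\frac n{n-1}A_{111}^2+2\sum_{j>1}A_{11j}^2$. Also $(W^{-1/2}+A_{111})^2\leq \frac nW+\frac n{n-1}A_{111}^2$. Therefore
\[\Delta\log W\geq-\frac{2n}W+4\sum_{j>1}A_{11j}^2=-\frac{2n}W+\sum_{j>1}\frac{(\nabla_js)^2}{s^2},\]
where we used $\nabla Q=0$. As $(\nabla_1s)^2\leq\rho^2/W$, it follows that
\[0\geq\Delta\log Q\geq-\frac{2n}W-\frac{\rho^2}{s^2W}-\frac ns-\frac{2n}\rho+\frac{2W}{\rho^2}.\]
Multiplying by $s\leq\rho$ gives $2Q\leq3n+(2n+1)/Q$, so $Q\leq2n$. Finally, $Q(0)=g|_0(p,p)/(4h)$.
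\end{proof}

\subsection{A Poincar\'e inequality on expanding sections}

Multiplying $u$ by $\lambda>0$ divides $R$ by $\lambda$. To prove Theorem \ref{thm:section} we may thus assume that
\[K=\{u\leq2n\}\ \text{is compact},\]
and we must show that $R(0)\leq Cn$. We keep this assumption through Section \ref{sec:boundary}.

For $0\leq t\leq1$ put
\[\chi(x,t)=1+t-\frac{u(x)}n,\qquad \Box=\partial_t+\Delta.\]
Then $\Box\chi=0$. Let $x_t\in K$ be the diffusion with generator $\Delta$ which starts at $0$ and is stopped at the first time $\tau$ with $\chi=0$. Let $y_t=Du(x_t)$. Both $x_t$ and $y_t$ are bounded martingales. For a function $F(x,t)$ write
\[\E_tF=\E[F(x_t,t);\,t<\tau],\qquad \|F\|_t^2=\E_t\,\chi^2|F|^2.\]
Thus $\E_t$ is integration against the Dirichlet heat kernel of the smoothly varying domain $\{\chi>0\}$. If $F$ is smooth on $\{\chi\geq0\}$ and vanishes on $\{\chi=0\}$, then
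\begin{equation}\label{eq:ito}
\frac d{dt}\E_tF=\E_t\,\Box F.
\end{equation}
The martingale $\chi_t=1+t\wedge\tau-u(x_t)/n$ has mean $1$ and values in $[0,1+t]$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma(t):=\E(\chi_t-1)^2=2\int_0^t\E_s|\nabla\chi|^2\,ds\leq t.
\end{equation}
All boundary errors will be expressed in terms of $\Sigma$.

\begin{lemma}\label{lem:poincare}
Let $Y$ be a smooth map from $K$ to a Euclidean space with $|Y|\leq\Lambda$, and let $\overline Y=\E_t\chi^2Y/\E_t\chi^2$. Then
\[\|Y-\overline Y\|_t\leq\sqrt{2t}\,\|\nabla Y\|_t+2\Lambda\sqrt{\Sigma(t)}.\]
\end{lemma}

\begin{proof}
We may assume that $Y$ has compact support in $\{\chi(\cdot,t)>0\}$. Indeed, for a cutoff $\eta(\chi/\eps)$ the function $\chi|\nabla\eta(\chi/\eps)|$ is uniformly bounded and supported where $\chi\leq\eps$.

Solve $\Box F=0$ backwards on $\{\chi>0\}$, with $F=\chi Y$ at time $t$ and zero lateral boundary values. Then $F$ and $f=F/\chi$ are smooth up to the boundary, and $|f|\leq\Lambda$ by the maximum principle. We claim that
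\begin{equation}\label{eq:subcaloric}
\Box(\chi^2|\nabla f|^2)\geq0.
\end{equation}
It suffices to treat scalar $f$. Put $v=\nabla f$ and $a=\nabla\log\chi$. Then $\Box f=-2\langle a,v\rangle$ and $\Box\chi^2=2\chi^2|a|^2$, while \eqref{eq:hess} gives $\nabla a=-g/(n\chi)-A(a)-a\otimes a$. With $S=\frac12(a\otimes v+v\otimes a)$, Bochner's formula yields
\begin{align*}
\frac{\Box(\chi^2|v|^2)}{2\chi^2}
&=|\nabla^2f|^2+2\nabla^2f(a,v)+|A(v)|^2+2A(a,v,v)+|a|^2|v|^2+2\langle a,v\rangle^2+\frac{2|v|^2}{n\chi}\\
&=|\nabla^2f+S|^2+|A(v)+S|^2+\langle a,v\rangle^2+\frac{2|v|^2}{n\chi}.
\end{align*}
This proves \eqref{eq:subcaloric}. By \eqref{eq:ito}, $\|\nabla f\|_s\leq\|\nabla Y\|_t$ for $s\leq t$. Now let $c=f(0,0)$ and apply \eqref{eq:ito} to $|F-c\chi|^2$:
\[\|Y-\overline Y\|_t^2\leq\|Y-c\|_t^2=2\int_0^t\E_s\big|\chi\nabla f+(f-c)\otimes\nabla\chi\big|^2ds.\]
The lemma follows from the triangle inequality and \eqref{eq:Sigma}.
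\end{proof}

\subsection{Convex functions of the Hessian}

Let $\mathcal P$ be the space of positive definite matrices with its invariant distance $d(H,B)=|\log(B^{-1/2}HB^{-1/2})|$. It is a Hadamard manifold, and the compact sets
\[\cC_L=\{B\in\mathcal P: e^{-L}I\leq B\leq e^LI\},\qquad L\geq0,\]
are geodesically convex. Given $L\geq1$, fix a smooth even function $\varphi$ with $\varphi(r)=r^2/2$ for $|r|\leq2L$, $0\leq\varphi''\leq1$ and $|\varphi'|\leq3L$. For $B\in\mathcal P$ define
\[\Phi_B(H)=\tr\varphi\big(\log(B^{-1/2}HB^{-1/2})\big),\qquad Y_B(H)=\varphi'\big(\log(B^{-1/2}HB^{-1/2})\big).\]
Then $|Y_B|\leq3L\sqrt n$ and $|Y_B|^2\leq2\Phi_B\leq d(\cdot,B)^2$. Composing with $\Hess(u)$, we also regard $\Phi_B$ and $Y_B$ as functions on $K$.

\begin{lemma}\label{lem:spectral}
The map $Y_B$ is $1$-Lipschitz on $\mathcal P$. On $K$ we have
\[|\nabla Y_B|^2\leq\Delta\Phi_B,\qquad |\nabla\Phi_B|^2\leq12nL\,\Delta\Phi_B.\]
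\end{lemma}

\begin{proof}
We may assume that $B=I$ and that $H={\rm diag}(\lambda_i)$ at the point considered. Put $r_i=\log\lambda_i$, $\psi_i=\varphi'(r_i)$ and
\[\vartheta_{ij}=\frac{\psi_i-\psi_j}{2\sinh\frac{r_i-r_j}2}\in[0,1],\qquad \kappa_{ij}=\vartheta_{ij}\cosh\frac{r_i-r_j}2,\]
with $\vartheta_{ij}=\varphi''(r_i)$ if $r_i=r_j$. The differential of $Y_B$ multiplies the orthonormal component $\dot H_{ij}/\sqrt{\lambda_i\lambda_j}$ by $\vartheta_{ij}$. This proves the first claim.

In the orthonormal frame $\lambda_k^{-1/2}\partial_k$ we have $\nabla_kH_{ij}=2\sqrt{\lambda_i\lambda_j}A_{ijk}$ and $\Delta H_{ii}=4\lambda_i\sum_{j,k}A_{ijk}^2$. The second derivative formula for traces of matrix functions gives
\[\Delta\Phi_B=\sum_i\frac{\psi_i}{\lambda_i}\Delta H_{ii}+\sum_{i,j}\frac{\psi_i/\lambda_i-\psi_j/\lambda_j}{\lambda_i-\lambda_j}|\nabla H_{ij}|^2=4\sum_{i,j,k}\kappa_{ij}A_{ijk}^2.\]
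This dominates $|\nabla Y_B|^2=4\sum\vartheta_{ij}^2A_{ijk}^2$. Since $A$ is trace-free, $\nabla_k\Phi_B=2\sum_i(\psi_i-\psi_k)A_{iik}$. The last claim follows from the Cauchy-Schwarz inequality and $(\psi_i-\psi_k)^2\leq6L|\psi_i-\psi_k|\leq12L\kappa_{ik}$.
\end{proof}

Since $\Box(\chi^2\Phi_B)\geq\chi^2\Delta\Phi_B-4\chi|\nabla\chi||\nabla\Phi_B|$, we obtain for all $0<\eps\leq1$
\begin{equation}\label{eq:growth}
\frac d{dt}\E_t\chi^2\Phi_B\geq(1-\eps)\|\nabla Y_B\|_t^2-\frac{24nL}\eps\,\Sigma'(t).
\end{equation}

\subsection{Choice of coordinates}

Let $\BB$ be the Euclidean unit ball, $Z^\circ$ the polar of $Z$, and $N(Z,Z')$ the least number of translates of $Z'$ covering $Z$. We need two results from convex geometry.
\begin{itemize}
\item (Vritsiou \cite[Theorem 2]{Vri}, extending a theorem of Pisier.) Every convex body in $\R^n$ with barycenter $0$ has a linear image $Z$ such that $\log N(Z,\theta\BB)$ and $\log N(Z^\circ,\theta\BB)$ are at most $Cn\theta^{-1/3}$ for all $\theta\geq C$.
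\item (Artstein-Milman-Szarek \cite{AMS}.) Every origin-symmetric convex body $Z$ satisfies $\log N(\BB,Z^\circ)\leq C\log N(CZ,\BB)$.
\end{itemize}
Let $p$ be the barycenter of $K$ and $P=n(K-p)^\circ$. Note that $N(K-K,2r\BB)\leq N(K,r\BB)^2$. Hence we can choose the linear coordinates so that, for all $\theta\geq C$,
\begin{equation}\label{eq:cover}
\log N(K,\theta\sqrt n\,\BB),\quad \log N(P,\theta\sqrt n\,\BB),\quad \log N\big(\BB,\theta\sqrt n\,(K-K)^\circ\big)\ \leq\ Cn\theta^{-1/3}.
\end{equation}
The sets $\cC_L$ refer to these coordinates from now on. We do not assume that $H(0)=I$.

\begin{lemma}\label{lem:tail}
Let $e_L(t)=\|d(H,\cC_L)\|_t$. Then $\int_0^1e_L(t)^2\,dt\leq Cne^{-L/75}$ for all $L\geq0$.
\end{lemma}

\begin{proof}
Let $Z\in\{K,P\}$ and $1\leq k\leq n$. Put $\theta=C_0(n/k)^6$ with $C_0$ large, let $G$ be a standard Gaussian vector, and define
\[\Psi(x)=\tfrac12\E\dist(x+\theta^2G,Z)^2.\]
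Then $\Psi$ is smooth, $0\leq D^2\Psi\leq I$, and $0\leq\Psi\leq\theta^4n$ on $Z$. If $\pi$ is the nearest point projection onto $Z$, Gaussian integration by parts gives
\[\tr(I-D^2\Psi(x))=\theta^{-2}\,\E\,w\cdot G,\qquad w=\pi(x+\theta^2G)-\pi(x).\]
Here $|w|\leq\theta^2|G|$, and $w$ lies within $\theta\sqrt n$ of one of $N=N(Z,\theta\sqrt n\BB)$ fixed vectors. If $\nu_i$ are their directions, then
\[w\cdot G\leq\theta\sqrt n|G|+(\theta^2|G|+\theta\sqrt n)\max_i|\nu_i\cdot G|.\]
For $N\geq2$ we have $\E\max_i|\nu_i\cdot G|^2\leq C\log N$. For $N=1$ we simply use $|w|\leq2\theta\sqrt n$. In both cases $\tr(I-D^2\Psi)\leq Cn\theta^{-1/6}\leq k/2$. Thus $D^2\Psi$ has trace at least $k/2$ on every $k$-dimensional subspace, and
\begin{equation}\label{eq:lambdak}
\tr(S\,D^2\Psi)\geq\tfrac k2\lambda_k(S)\quad\text{for all }S\geq0,
\end{equation}
where $\lambda_k$ denotes the $k$-th largest eigenvalue.

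Let $\mathbf m$ be the measure $\int_0^1\E_t\,dt$, which has mass at most $1$. For $Z=K$, It\^o's formula for $\Psi(x_t)$ and \eqref{eq:lambdak} give $\int\lambda_k(H^{-1})\,d\mathbf m\leq C(n/k)^{25}$.

To treat $H$, put $\rho=2n-u+(x-p)\cdot y$. By convexity, $y\cdot(x'-p)\leq\rho$ for all $x'\in K$. So $\rho\geq0$ and $y\in(\rho/n)P$. The submartingale $\rho(x_t)$ has mean at most $3n$, so it reaches the level $\Lambda n$, $\Lambda\geq3$, with probability at most $3/\Lambda$. Until then $y_t/\Lambda\in P$. Applying It\^o's formula to $\Psi(y_t/\Lambda)$ with $Z=P$, we get
\[\mathbf m\big(\lambda_k(H)>e^r\big)\leq3/\Lambda+C\Lambda^2(n/k)^{25}e^{-r}.\]
Take $\Lambda=3e^{r/3}$. For either sign and all $r\geq0$ we conclude that
\[\sum_{k=1}^n\mathbf m\big(\lambda_k(H^{\pm1})>e^r\big)\leq C\sum_{k=1}^n\min\{1,(n/k)^{25}e^{-r/3}\}\leq Cne^{-r/75}.\]
Since $d(H,\cC_L)^2\leq\sum_k(|\log\lambda_k(H)|-L)_+^2$ and $\chi\leq2$, integration in $r$ finishes the proof.
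\end{proof}

\subsection{The variance of the Hessian}

Define $\cV_L(t)=\min_{B\in\cC_L}\|d(H,B)\|_t^2$. The next lemma says that $\cV_L(t)/t$ is almost increasing.

\begin{lemma}\label{lem:mono}
Let $L\geq1$, $0<t/4\leq t'\leq t\leq1$ and $0<\eps\leq1/4$. Then
\[\frac{\cV_L(t')}{t'}\leq(1+C\eps)\frac{\cV_L(t)}t+\frac C\eps\left(nL^2\frac{\Sigma(t)}t+\frac{e_L(t')^2}t+\frac1{t^2}\int_0^1e_L(s)^2\,ds\right).\]
\end{lemma}

\begin{proof}
Let $V(s)=\min_{B\in\cC_L}\E_s\chi^2\Phi_B$. Fix $s$ and a minimizer $B$. Let $\widetilde H$ be the point of $\cC_L$ nearest to $H$, and put $Y=Y_B(H)$, $\widetilde Y=Y_B(\widetilde H)$. Then $|Y-\widetilde Y|\leq d(H,\cC_L)$. Since $B,\widetilde H\in\cC_L$, we have $\widetilde Y=\log(B^{-1/2}\widetilde HB^{-1/2})$. Hence $d(H,B)\leq|Y|+2d(H,\cC_L)$, and so, at time $s$,
\begin{equation}\label{eq:compare}
\sqrt{2V}\leq\sqrt{\cV_L}\leq\|Y\|_s+2e_L\leq\sqrt{2V}+2e_L.
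\end{equation}

The derivative of $B\mapsto\Phi_B(H)$ along the geodesic $B^{1/2}e^{rZ}B^{1/2}$ at $r=0$ is $-\tr(YZ)$. If $Z$ is any value of $\widetilde Y$, this geodesic stays in $\cC_L$ for $0\leq r\leq1$. Minimality therefore gives $\tr(\overline YZ)\leq0$. Averaging over $Z$ with the weight $\chi^2$, we find
\[\|\overline Y\|_s^2\leq\E_s\chi^2\tr\big(\overline Y(Y-\widetilde Y)\big),\qquad\text{so}\qquad\|\overline Y\|_s\leq e_L(s).\]
Together with \eqref{eq:compare} and Lemma \ref{lem:poincare}, this yields $\sqrt{2V}\leq\sqrt{2s}\,\|\nabla Y\|_s+6L\sqrt{n\Sigma}+3e_L$. Consequently
\[\|\nabla Y\|_s^2\geq(1-\eps)\frac Vs-\frac C{\eps s}(nL^2\Sigma+e_L^2).\]
The function $V$ is Lipschitz. Wherever it is differentiable, its derivative may be computed with the minimizer $B$ frozen. So \eqref{eq:growth} gives, almost everywhere,
\[V'\geq(1-2\eps)\frac Vs-\frac C\eps\left(nL\Sigma'+\frac{nL^2\Sigma+e_L^2}s\right).\]
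Integrate the resulting inequality for $(s^{2\eps-1}V)'$ over $[t',t]$, and use \eqref{eq:compare} at both endpoints.
\end{proof}

For $j\geq0$ let $L_j=200j$, so that $\int_0^1e_{L_j}^2\leq Cn8^{-j}$ by Lemma \ref{lem:tail}. Choose $t_{j+1}\in[2^{-j-2},2^{-j-1}]$ with $e_{L_j}(t_{j+1})^2\leq Cn4^{-j}$, and put
\[b_j=\frac{\cV_{L_j}(t_j)}{nt_j},\qquad j\geq1.\]
Then $b_1\leq C$, because $\cV_{L_1}(t_1)\leq e_0(t_1)^2$. Since $\cV_{L_{j+1}}\leq\cV_{L_j}$, Lemma \ref{lem:mono} with $\eps=1/(4j^2)$ gives
\begin{equation}\label{eq:recursion}
b_{j+1}\leq(1+Cj^{-2})\,b_j+Cj^4\left(\frac{\Sigma(t_j)}{t_j}+2^{-j}\right).
\end{equation}
From $\Sigma(t)\leq t$ we get the preliminary bound
\begin{equation}\label{eq:first}
b_j\leq Cj^5.
\end{equation}

\subsection{The boundary term and the general estimate}\label{sec:boundary}

By \eqref{eq:first}, the Hessian is nearly constant in most directions for a short time. We use this to improve \eqref{eq:Sigma}.

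\begin{lemma}\label{lem:source}
There is a universal $\alpha>0$ such that $\Sigma(t)\leq Ct^{1+\alpha}$ for $0\leq t\leq1$.
\end{lemma}

\begin{proof}
Fix $j\geq6$, put $\eps=2^{-j/6}$, and let $t\leq2^{-C_1j}$, where $C_1$ is a large universal constant. In view of \eqref{eq:Sigma}, it suffices to show that $\Sigma(t)\leq C\eps t$.

Let $B\in\cC_{L_j}$ realize $\cV_{L_j}(t_j)$, and pass to linear coordinates in which $B=I$. This distorts lengths by at most $e^{L_j/2}$. Apply the last bound in \eqref{eq:cover} with $\theta=\eps^2e^{-L_j/2}t^{-1/2}$. If $C_1$ is large enough, we obtain
\begin{equation}\label{eq:cells}
\log N\big(\eps^{-1}\sqrt{nt}\,\BB,\ \eps n(K-K)^\circ\big)\leq\eps n.
\end{equation}

\emph{Step 1: comparison with a Gaussian.} Let $G\sim\mathcal N(0,2tI)$. We claim that every convex Lipschitz function $v$ on $\R^n$ with $D^2v\leq I/\eps$ satisfies
\begin{equation}\label{eq:gauss}
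\E v(G)\leq\min\{\E v(x_t),\E v(y_t)\}+C\eps nt.
\end{equation}
By \eqref{eq:first}, and by \eqref{eq:growth} with the parameter there equal to $1$, we have $\E_s\chi^2\Phi_B\leq Cnj^52^{-j}\leq Cn\eps^4$ for $s\leq t_j$. The martingales $x_s,y_s$ have covariation $2S\,ds$, where $S=H^{\mp1}$ before time $\tau$ and $S=0$ afterwards. Before time $\tau$,
\[\tr(I-S)_+\leq\sum_k\min\{1,|\log\lambda_k(H)|\}\leq\sqrt{2n\Phi_B}.\]
The event $\chi_s\leq\frac12$ has probability at most $4s$ by \eqref{eq:Sigma}. Hence $\E\tr(I-S)_+\leq Cn\eps^2$. Now apply It\^o's formula to $v_s=v*\mathcal N(0,2(t-s)I)$. The drift is $\tr((S-I)D^2v_s)\geq-\eps^{-1}\tr(I-S)_+$, and \eqref{eq:gauss} follows.

\emph{Step 2: the martingale $y_t$.} Put
\[\omega=\frac{u(x_t)}{2n}\in[0,1],\quad \bar x=\E\,\omega x_t,\quad u^*(\xi)=\max_{x\in K}(x\cdot\xi-u(x))\geq0,\quad w(\xi)=u^*(\xi)+\bar x\cdot\xi.\]
By \eqref{eq:hess}, $\E u(x_t)=\E u^*(y_t)\leq nt$. Thus $\E\omega\leq t/2$ and, since $\E y_t=0$, also $\E w(y_t)\leq nt$.

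Let $\widetilde G=G$ if $|G|\leq\sqrt{nt}/\eps$, and $\widetilde G=0$ otherwise. Then $\widetilde G=\E[G\mid\widetilde G]$ and $\E|G-\widetilde G|^2\leq C\eps^2nt$. Let $\zeta$ be the minimizer of $\xi\mapsto w(\xi)+|\xi-\widetilde G|^2/(2\eps)$. We apply Jensen's inequality and \eqref{eq:gauss} to the inf-convolution of $w$ with $|\cdot|^2/(2\eps)$, which is at most $w$. This gives
\begin{equation}\label{eq:zeta}
\E w(\zeta)+\frac1{2\eps}\E|\zeta-\widetilde G|^2\leq(1+C\eps)nt.
\end{equation}

Since $\zeta$ is a $1$-Lipschitz function of $\widetilde G$, \eqref{eq:cells} covers its range by translates $Z_1,\dots,Z_N$ of $\eps n(K-K)^\circ$ with $\log N\leq\eps n$. Let $\iota$ be the first index with $\zeta\in Z_\iota$. Talagrand's inequality \cite{Tal} says that a probability measure of relative entropy $\mathcal H$ with respect to $\mathcal N(0,2tI)$ can be coupled with $\mathcal N(0,2tI)$ at mean squared distance at most $4t\mathcal H$. If the event $\iota=i$ has probability $p_i>0$, the law of $G$ conditioned on it has relative entropy $\log(1/p_i)$. We thus obtain $G'\sim\mathcal N(0,2tI)$, independent of $\iota$, with $\E|G-G'|^2\leq4t\log N\leq4\eps nt$. In particular,
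\begin{equation}\label{eq:corr}
\E\,G'\cdot\widetilde G=2nt-\tfrac12\E|G-G'|^2-\E\,G'\cdot(G-\widetilde G)\geq(2-C\eps)nt.
\end{equation}

\emph{Step 3: the martingale $x_t$.} The functions
\[v_i(x)=\max_{\xi\in Z_i}\big(x\cdot\xi-u^*(\xi)-\tfrac\eps2|\xi|^2\big)\]
are admissible in \eqref{eq:gauss}. For $x\in K$ we have both $v_i(x)\leq u(x)$ and $v_i(x)\leq x\cdot\xi+2\eps n$ for every $\xi\in Z_i$. Combining these two bounds with weights $1-\omega$ and $\omega$ gives
\[\E v_i(G)\leq\E(1-\omega)u(x_t)+\bar x\cdot\xi+C\eps nt\quad\text{for all }\xi\in Z_i.\]
Average this over the law of $(i,\xi)=(\iota,\zeta)$. By independence, the left side becomes $\E v_\iota(G')$. Hence
\[\E(1-\omega)u(x_t)\geq\E\big(G'\cdot\zeta-w(\zeta)-\tfrac\eps2|\zeta|^2\big)-C\eps nt.\]
Since $\eps\leq\frac12$, we have the pointwise inequality
\[G'\cdot\zeta-\tfrac\eps2|\zeta|^2+\tfrac1{2\eps}|\zeta-\widetilde G|^2\geq G'\cdot\widetilde G-\eps|G'|^2-\eps|\widetilde G|^2.\]
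With \eqref{eq:zeta} and \eqref{eq:corr} we conclude that $\E(1-\omega)u(x_t)\geq(1-C\eps)nt$. But $\E u(x_t)\leq nt$, so $\E\,\omega u(x_t)\leq C\eps nt$. Finally,
\[\Sigma(t)=\E\big(t\wedge\tau-u(x_t)/n\big)^2\leq t^2+\frac2n\E\,\omega u(x_t)\leq C\eps t.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
By Lemma \ref{lem:source} the errors in \eqref{eq:recursion} are summable, so $b_j\leq C$ for all $j$. Let $Y=Y_{H(0)}$, defined with $L=1$. It is $1$-Lipschitz on $\mathcal P$, so $\cV_{L_j}(t)\geq\|Y-\overline Y\|_t^2$. Moreover, $|\nabla Y|^2(0)=4R(0)$. As $t\to0$, we have $\chi_t\to1$ in $L^2$, and $x_t/\sqrt t$ converges in law to $\mathcal N(0,2H(0)^{-1})$. Writing the variance as a double integral and using Fatou's lemma, we get
\[8R(0)=2|\nabla Y|^2(0)\leq\liminf_{j\to\infty}nb_j\leq Cn.\qedhere\]
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:main}\textup{(a)}]
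We may assume that $x=0$, $u(0)=0$, $Du(0)=0$, and that $U$ is the $g|_0$-ball of radius $\delta(0)$. Let $r<\delta(0)$, and let $h$ be the minimum of $u$ on the sphere of radius $r$. Then $\{u\leq h\}$ is compact and touches this sphere. Lemma \ref{lem:pog} gives $r^2\leq8nh$, so $R(0)\leq Cn^3/r^2$ by Theorem \ref{thm:section}. Let $r\to\delta(0)$.
\end{proof}

\subsection{The symplectic case}\label{sec:symp}

For a symmetric complex trilinear form $T$ on $\C^m$, let $\|T\|_{\rm op}$ be the maximum of $|T(a,b,c)|$ over unit vectors.

\begin{lemma}\label{lem:cubic}
If $m\geq2$, then $|T|^2\leq\frac18(3m-1)(m+2)\|T\|_{\rm op}^2$.
\end{lemma}

\begin{proof}
Assume $\|T\|_{\rm op}\leq1$. Choose a unitary basis such that $e_1$ maximizes $|T(v,v,v)|$ on the unit sphere. Test maximality with $v=e_1+se$, where $e\perp e_1$ is a unit vector and $s\in\C$ is small. This gives $T(e_1,e_1,e)=0$ and $|T(e_1,e,e)|\leq\frac12$. By Takagi's factorization, the symmetric matrix $(T_{1jk})_{j,k>1}$ has all singular values at most $\frac12$. Hence
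\[|T|^2\leq1+\tfrac34(m-1)+\big|T|_{e_1^\perp}\big|^2,\]
which is the induction step. For $m=2$ we also use $|T_{122}|^2+|T_{222}|^2\leq1$, and get $|T|^2=|T_{111}|^2+3|T_{122}|^2+|T_{222}|^2\leq\frac52$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:main}\textup{(b)}]
After a symplectic affine change of coordinates and subtraction of an affine function, we may assume that $x=0$, $u(0)=0$, $Du(0)=0$ and $H(0)=I$. Identify $\R^{2m}$ with $\C^m$, with coordinate $z$, and fix $r<\delta(0)$. We use the following facts from \cite[Lemmas 2.15, 2.17 and proof of Theorem 1.1]{SA}. The map $\sigma=z+Du$ is a diffeomorphism from $\{|z|<r\}$ onto a domain $\Omega\supset\{|\sigma|<4r/3\}$. The map $f=\overline{z-Du}$ is holomorphic in $\sigma$, and its Jacobian $f'$ is symmetric, has operator norm less than $1$ and vanishes at $0$. Finally, the symmetric form $T=f''(0)$ satisfies
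\begin{equation}\label{eq:RT}
R(0)=16|T|^2.
\end{equation}

Let $m\geq2$. The Schwarz lemma gives $\|T\|_{\rm op}\leq3/(4r)$. By Lemma \ref{lem:cubic},
\[r\sqrt{R(0)}\leq3\sqrt{\frac{(3m-1)(m+2)}8}\leq3\sqrt{\frac58}\,m<\frac{4\pi}{3\sqrt3}\,m.\]

Let $m=1$. Hall's theorem \cite{Hall} states that an orientation-preserving harmonic diffeomorphism $w$ of the unit disk onto itself with $w(0)=0$ satisfies $|\partial w(0)|^2+|\bar\partial w(0)|^2\geq27/(4\pi^2)$. Let $\phi$ map the unit disk conformally onto $\Omega$ with $\phi(0)=0$. Since $z=(\sigma+\bar f)/2$, Hall's theorem applies to $w=(\phi+\overline{f\circ\phi})/(2r)$. Here $\bar\partial w(0)=0$, so $|\phi'(0)|\geq3\sqrt3\,r/\pi$. The Schwarz lemma for $f'\circ\phi$ gives $|T||\phi'(0)|\leq1$. Thus $r\sqrt{R(0)}\leq4\pi/(3\sqrt3)$.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

\subsection{Symplectic examples}

The first example rests on the known fact that random symmetric tensors have small operator norm; see \cite{KT}.

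\begin{example}[Random cubic]\label{ex:random}
Let $T$ be a standard Gaussian vector in the space of symmetric complex trilinear forms on $\C^m$, which has real dimension $2q$, $q=\binom{m+2}3$. By Banach's theorem on symmetric forms, $\|T\|_{\rm op}=\max_{|v|=1}{\rm Re}\,T(v,v,v)$. Let $\gamma_k$ be the mean length of a standard Gaussian vector in $\R^k$. Since $|v^{\otimes3}-w^{\otimes3}|\leq3|v-w|$ for unit vectors, the Sudakov-Fernique inequality gives $\E\|T\|_{\rm op}\leq3\gamma_{2m}$, while $\E|T|=\gamma_{2q}$. As $\gamma_k/\sqrt k$ is increasing, there is a form $T$ with
\[\|T\|_{\rm op}=1,\qquad |T|\geq\tfrac13\sqrt{q/m}\geq m/8.\]

On $\{|\sigma|<1\}$ put $F(\sigma)=\frac16{\rm Re}\,T(\sigma,\sigma,\sigma)$. The real Hessian $Q=D^2F$ anticommutes with the complex structure and has operator norm less than $1$. Hence $z=\frac12(\sigma+DF)$ is the gradient of a function with positive definite Hessian, and is a diffeomorphism onto its image. Since $|z|\geq\frac14$ for $|\sigma|=1$, the image contains $U=\{|z|<\frac14\}$. As a function of $z$, the field $\frac12(\sigma-DF)$ has Jacobian $(I-Q)(I+Q)^{-1}$, which is symmetric, positive definite and symplectic. It is therefore the gradient of a function $u$ on $U$ with symplectic Hessian. In the notation of Section \ref{sec:symp}, $f=\frac12T(\sigma,\sigma,\cdot)$. By \eqref{eq:RT}, $\sqrt{R(0)}\,\delta(0)=|T|\geq m/8$.
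\end{example}

\subsection{Solutions on polyhedra}

For solutions which vanish on the boundary of a polyhedron, only the distance to the vertices matters. Finn and Osserman \cite{FO} used Scherk's surface in a similar way for minimal graphs. We refer to \cite{Fig} for the comparison principle, Alexandrov solutions and interior regularity.

\begin{lemma}\label{lem:poly}
Let $\Omega\subset\R^n$ be an open convex polyhedron, possibly unbounded. Let $u\in C(\overline\Omega)$ be a solution in $\Omega$ with $u=0$ on $\partial\Omega$, and let $p\in\Omega$. If the open $g|_p$-ball $\mathcal E$ of radius $r$ about $p$ contains no vertex of $\Omega$, then $M_n\geq r\sqrt{R(p)}$.
\end{lemma}

\begin{proof}
Normalize $\det H=1$, and extend $u$ by $+\infty$ outside $\overline\Omega$. The extension is lower semicontinuous, so there are smooth functions $\phi_j$ on $\partial\mathcal E$ increasing pointwise to it. By \cite{CNS} there are solutions $u_j\in C^\infty(\overline{\mathcal E})$ of $\det D^2u_j=1$ with boundary values $\phi_j$. We show that $u_j\to u$ uniformly on $\partial(\Omega\cap\mathcal E)$. On $\overline\Omega\cap\partial\mathcal E$ this is Dini's theorem.

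Let $\Gamma$ be the intersection of $\overline{\mathcal E}$ with a closed facet of $\Omega$. The extreme points of $\Gamma$ lie on $\partial\mathcal E$, because $\mathcal E$ contains no vertex. Thus $u_j\leq0$ on $\Gamma$ by convexity. Let $\ell$ be an affine function vanishing on the facet and positive in $\Omega$. Given $\eps>0$, choose a convex quadratic polynomial $q$ with $\det D^2q=1$ and $-\eps\leq q<0$ on $\Gamma$. For large $\Lambda$ we have $q-\Lambda\ell<u$ on $\overline{\mathcal E}$. By compactness, $q-\Lambda\ell<\phi_j$ on $\partial\mathcal E$ for large $j$. The comparison principle then gives $u_j\geq-\eps$ on $\Gamma$.

By comparison again, $u_j\to u$ uniformly in $\Omega\cap\mathcal E$. Small sections of $u$ at $p$ are compact, so the interior estimates give convergence in $C^3$ near $p$. For the solutions $u_j$ on $\mathcal E$, the product $\sqrt{R(p)}\,\delta(p)$ therefore tends to $r\sqrt{R(p)}$.
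\end{proof}

\begin{example}[Triangle]\label{ex:triangle}
On the triangle $\{\theta_i>0,\ \theta_1+\theta_2+\theta_3=\pi\}$ consider
\[u=\sum_{i=1}^3\int_0^{\theta_i}\log(2\sin s)\,ds.\]
Up to scaling, this is the surface tension of lozenge tilings, a known solution of the Monge-Amp\`ere equation \cite{KOS}. Indeed, $g=\sum\cot\theta_i\,d\theta_i^2$ has determinant $\sum_{i<j}\cot\theta_i\cot\theta_j=1$ in the coordinates $\theta_1,\theta_2$. Also $u=0$ on the boundary, since $\int_0^\pi\log(2\sin s)\,ds=0$.

At the center, $g=3^{-1/2}\sum d\theta_i^2$ and $D^3u=-\frac43\sum d\theta_i^3$. The vectors to the vertices are the permutations of $v=\frac\pi3(2,-1,-1)$. Since $D^3u$ is trace-free and invariant under reflection in the line $\R v$, we have $\sqrt R=|D^3u(v,v,v)|/|v|_g^3$. Lemma \ref{lem:poly} gives
\[M_2\geq\frac{|D^3u(v,v,v)|}{g(v,v)}=\frac{4\pi}{3\sqrt3}.\]
Together with Example \ref{ex:random}, this completes the proof of Theorem \ref{thm:main}(b).
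\end{example}

\begin{example}[Orthant times simplex]\label{ex:simplex}
Let $n=k+l$ with $1\leq k<l$. Let $\Pi\subset\R^l$ be an open regular simplex with center $0$ and circumradius $1$. There is a concave function $w>0$ on $\Pi$, invariant under the symmetries of $\Pi$, with
\[\det(-D^2w)=w^k,\qquad w|_{\partial\Pi}=0.\]
To see this, let $\mathcal S\phi$ be the concave Alexandrov solution with right-hand side $\phi^k$ and zero boundary values. The operator $\mathcal S$ is monotone and homogeneous of degree $k/l<1$. So $\mathcal S\phi\leq\phi$ if $\phi$ is a large constant, and $\mathcal S\phi\geq\phi$ if $\phi$ is a small multiple of a bump function. Iteration from the large constant decreases to the required $w$. By Caffarelli's strict convexity and regularity theorems, $w$ is smooth in $\Pi$.

By symmetry, $Dw(0)=0$ and $-D^2w(0)=\lambda I$, where $\lambda^l=w(0)^k$. The image of $-Dw$ contains the interior of $w(0)\Pi^\circ$, and $|\Pi^\circ|=l^l|\Pi|$. Hence $(l\,w(0))^l|\Pi|\leq\int_\Pi w^k\leq\lambda^l|\Pi|$, that is,
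\begin{equation}\label{eq:alex}
\lambda\geq l\,w(0).
\end{equation}

On $\Omega=(0,\infty)^k\times\Pi$ define
\[u(x,\xi)=-(x_1\cdots x_k)^a\,w(\xi)^\beta,\qquad a=\frac2n,\quad \beta=1-ka=\frac{l-k}n.\]
The $x$-block of $H/|u|$ is $\big((a\delta_{ij}-a^2)/(x_ix_j)\big)$. It is positive definite, with determinant $a^k\beta\prod x_i^{-2}$. Its Schur complement is $-\beta D^2w/w$. Since $|u|^n=w^{l-k}\prod x_i^2$, we find $H>0$ and $\det H=a^k\beta^{l+1}$. Thus $u$ is a solution, and it vanishes on $\partial\Omega$.

At $p=(1,\dots,1,0)$ the metric is block diagonal. The $x$-block is at most $a|u|I$, and $u_{x_ix_ix_i}=a(1-a)(2-a)u$. Therefore
\[R(p)\geq\frac{k(1-a)^2(2-a)^2}{4a|u(p)|}.\]
The $\xi$-block is $\beta|u|\lambda I/w(0)$. By \eqref{eq:alex}, every vertex of $\Omega$ has squared distance at least $\beta l|u(p)|$ from $p$. Lemma \ref{lem:poly} now gives
\[M_n^2\geq\frac12\,kl(l-k)\Big(1-\frac2n\Big)^2\Big(1-\frac1n\Big)^2.\]
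For $n\geq8$ take $k=\lfloor n/4\rfloor\in[n/8,n/4]$. Then $kl(l-k)\geq0.08\,n^3$, so $M_n^2\geq0.04\,(21/32)^2n^3>n^3/64$. For $2\leq n\leq7$, adding squares of new variables shows that $M_n\geq M_2>n^{3/2}/8$. This completes the proof of Theorem \ref{thm:main}(a).
\end{example}

\begin{remark}
The factor $n^2$ in Theorem \ref{thm:section} is optimal as well. By Lemma \ref{lem:pog}, a bound $R(0)\leq c_n/h$ implies $M_n^2\leq8nc_n$, so $c_n\geq n^2/512$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMS} S. Artstein, V. Milman and S.J. Szarek, \textit{Duality of metric entropy}, Ann. of Math. \textbf{159} (2004), 1313--1328.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \textit{The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{37} (1984), 369--402.

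\bibitem{Cal} E. Calabi, \textit{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. \textbf{5} (1958), 105--126.

\bibitem{CK} Y. Chen and B. Klartag, \textit{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.

\bibitem{Fig} A. Figalli, \textit{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem{FO} R. Finn and R. Osserman, \textit{On the Gauss curvature of non-parametric minimal surfaces}, J. Analyse Math. \textbf{12} (1964), 351--364.

\bibitem{Hall} R.R. Hall, \textit{On an inequality of E. Heinz}, J. Analyse Math. \textbf{42} (1982/83), 185--198.

\bibitem{Jor} K. J\"orgens, \textit{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. \textbf{127} (1954), 130--134.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, \textit{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

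\bibitem{KT} K. Kozhasov and J. Tonelli-Cueto, \textit{Probabilistic bounds on best rank-one approximation ratio}, arXiv:2201.02191.

\bibitem{Nit} J.C.C. Nitsche, \textit{Elementary proof of Bernstein's theorem on minimal surfaces}, Ann. of Math. \textbf{66} (1957), 543--544.

\bibitem{Pog} A.V. Pogorelov, \textit{On the improper convex affine hyperspheres}, Geom. Dedicata \textbf{1} (1972), 33--46.

\bibitem{SA} J.R. Santiago Arellano, \textit{Convex functions with symplectic Hessian}, arXiv:2608.23236.

\bibitem{Tal} M. Talagrand, \textit{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\bibitem{Vri} B.-H. Vritsiou, \textit{Regular ellipsoids and a Blaschke-Santal\'o-type inequality for projections of non-symmetric convex bodies}, J. Funct. Anal. \textbf{286} (2024); arXiv:2303.17753.

\bibitem{Yuan} Y. Yuan, \textit{A monotonicity approach to Pogorelov's Hessian estimates for Monge-Amp\`ere equation}, Math. Eng. \textbf{5} (2023).

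\end{thebibliography}
\end{document}
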